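\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\allowdisplaybreaks[1]

\begin{document}

\title{The Rate Region of Exact-Repair Regenerating Codes for $k\leq 6$, and Its End Segments for All $(n,k,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact-repair regenerating codes are studied with an arbitrary number $d\geq k$ of helpers and with no linearity assumption. The rate region is determined for every $(n,k,d)$ with $k\leq 6$. It equals the region achieved by cascade codes, as conjectured by Elyasi and Mohajer. For every $(n,k,d)$, the two segments of the cascade tradeoff next to the minimum bandwidth point and the two next to the minimum storage point are shown to be optimal. As a consequence, we identify exactly which points of the functional-repair tradeoff can be approached under exact repair. The remaining segments, which exist only for $k\geq7$, are not settled, but an explicit outer bound is given for them. The converse optimizes over auxiliary channels attached to single nodes. The resulting inequalities are combined by a maximum principle, which avoids solving the dual linear program.
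\end{abstract}

\section{Introduction}

In the regenerating code model of Dimakis \emph{et al.} \cite{Dimakis}, a file of size $B$ is spread over $n$ nodes of capacity $\alpha$. Any $k$ nodes must determine the file, and a lost node must be rebuilt from $\beta$ units of data sent by each of any $d$ others. If the new node only has to be functionally equivalent to the old one, the best tradeoff between $\alpha$ and $\beta$ is the cut-set bound. In practice one wants the lost content back exactly. Finding the tradeoff under this requirement is the main open problem of the subject.

The two extreme points of the cut-set bound, the minimum storage (MSR) and minimum bandwidth (MBR) points, are achievable with exact repair; see \cite{RSK,Cascade}. Shah \emph{et al.} \cite{Shah} showed that no exact-repair code operates precisely at any other point of the bound, except possibly in a short interval next to the MSR point. Tian \cite{Tian433} determined the region for $(n,k,d)=(4,3,3)$ with a computer-aided proof, and thereby showed that the gap does not vanish for large files. General outer bounds followed \cite{Sasidharan,DuursmaOuter,MohajerTandon}. They settle the case $k=3$ \cite{Sasidharan,Senthoor}, but do not meet the known constructions along the whole curve for larger $k$.

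The case $d=k$ is now understood. It was solved for linear codes in \cite{Prakash,EMT,DuursmaShort,Determinant}, for arbitrary codes with $k\leq 6$ in \cite{Tian544,Tian655}, and for arbitrary codes and all $k$ in the recent work of Tian \cite{TianKD}. For $d>k$, the best known tradeoff is that of the cascade codes of Elyasi and Mohajer \cite{Cascade}, also attained by the construction of Duursma, Li and Wang \cite{Moulin}. It is a polygonal line with $k$ corner points and $k-1$ segments, and it was conjectured in \cite{Cascade} to be optimal. The segment at the MSR end lies on the cut-set bound.

This work proves the conjecture for $k\leq 6$ and all $n>d\geq k$. For arbitrary $k$, it proves that the first two and the last two segments are optimal. It also closes the interval left open in \cite{Shah}: with $q=d-k+1$, the cut-set bound can be approached only at the MBR point and for
\[
q\leq \frac{\alpha}{\beta}\leq q+\frac{1}{1+q+\cdots+q^{k-2}}.
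\]
All of these statements hold for nonlinear codes. We do not prove the whole conjecture. For $k\geq 7$ and $d>k$, the $k-5$ middle segments are covered only by an outer bound that does not match them.

Our starting point is the ordered repair inequality of Duursma \cite{DuursmaShort}, together with Tian's idea \cite{TianKD} of replacing intersections of subspaces by conditional copies in the sense of Zhang and Yeung \cite{ZhangYeung}. Lemma~\ref{lem:chain} below is a variational form of their argument that allows side information. The other ingredients are new. We attach the same auxiliary channel to each of the $q$ helpers outside a reconstruction set, which produces the powers of $q$ present in the cascade parameters. We also attach it to all nodes outside a smaller set, and bound what the channel outputs reveal about the rest of the file. Finally, we compare an arbitrary code with a formal mixture of two cascade codes at the index where their difference is largest. This takes the place of the explicit dual solution used in \cite{Tian433}, and it works for all $k$ and $d$ at once.

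Section~\ref{sec:def} defines the problem and recalls the known bounds. Section~\ref{sec:main} states the results and derives them from a short list of inequalities, which are proved in Section~\ref{sec:aux}. Section~\ref{sec:concl} concludes.

\section{Problem Definition}
\label{sec:def}

\subsection{Exact-Repair Regenerating Codes}

Let $1\leq k\leq d<n$, and write $I_l=\{1,\ldots,l\}$, with $I_0$ empty.

\begin{definition}
An $(N,K_d,K)$ exact-repair regenerating code for the parameters $(n,k,d)$ maps a message $M$, uniform on $I_N$, to node contents $W_1,\ldots,W_n\in I_{K_d}$, subject to two conditions. First, $M$ is a function of any $k$ node contents. Second, for every node $f$ and every set of $d$ other nodes, each node $i$ of the set computes from $W_i$ an index in $I_K$, and $W_f$ is a function of these $d$ indices. All functions are arbitrary, and the repair functions may depend on the helper set.
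\end{definition}

\begin{definition}
The rate region $\mathcal{R}$ consists of the pairs $(\bar\alpha,\bar\beta)$ such that, for every $\epsilon>0$, some code satisfies $\log K_d\leq(\bar\alpha+\epsilon)\log N$ and $\log K\leq(\bar\beta+\epsilon)\log N$ with $N\geq2$.
\end{definition}

\subsection{Some Further Notation}

Throughout, $B=\log N$ and
\begin{equation}
q=d-k+1,\qquad s=d-k,\qquad A=\alpha-q\beta,\qquad D=k\alpha-B.
\label{eq:AD}
\end{equation}
Both $A$ and $D$ vanish at the MSR point. A homogeneous inequality in $(\alpha,\beta,B)$ is said to hold on $\mathcal R$ if it holds at $(\bar\alpha,\bar\beta,1)$ for all $(\bar\alpha,\bar\beta)\in\mathcal R$.

When $n=d+1$, each node has only one helper set. We then write $S_{i,f}$ for the index sent from node $i$ to node $f$. For a set $L$ of nodes, $W_L=(W_i)_{i\in L}$, $S_{L,f}=(S_{i,f})_{i\in L\setminus\{f\}}$ and $S_{i,L}=(S_{i,f})_{f\in L\setminus\{i\}}$. The whole repair data of node $f$ is $R_f=S_{I_n,f}$.

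\subsection{Review of the Functional-Repair Outer Bound and Cascade Codes}

The cut-set bound \cite{Dimakis} states that on $\mathcal R$
\begin{equation}
\sum_{j=0}^{k-1}\min\big(\alpha,(d-j)\beta\big)\geq B.
\label{eq:cutset}
\end{equation}
For all $(n,k,d)$ and each mode $\mu\in I_k$, there is a cascade code \cite[Theorem 1]{Cascade} with parameters
\begin{equation}
\alpha_\mu=\sum_{m=0}^{\mu}s^{\mu-m}\binom km,\qquad
\beta_\mu=\sum_{m=1}^{\mu}s^{\mu-m}\binom{k-1}{m-1},\qquad
B_\mu=k\alpha_\mu-\binom{k}{\mu+1},
\label{eq:cascade}
\end{equation}
where $0^0=1$. Mode $1$ is the MBR point and mode $k$ is the MSR point. Mode $\mu$ has $A=\binom{k-1}{\mu}$ and $D=\binom k{\mu+1}$. We call the line segment joining the normalized points of modes $\mu$ and $\mu+1$ \emph{segment $\mu$}, and we put
\[
\mathcal C=\operatorname{conv}\{(\alpha_\mu/B_\mu,\ \beta_\mu/B_\mu):\mu\in I_k\}+\mathbb R_{\geq0}^2 .
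\]
Three consequences of (\ref{eq:cutset}) are tight on $\mathcal C$: the bound $D\geq 0$ at mode $k$, the bound $B_1\beta\geq B$ at mode $1$, and the bound $D\geq A$ on segment $k-1$.

For $1\leq\mu\leq k-2$, define
\begin{equation}
x=\frac{(\mu+2)D-kA}{\binom k{\mu+1}},\qquad y=\frac{kA-(\mu+1)D}{\binom k{\mu+2}} .
\label{eq:xy}
\end{equation}
These are the real numbers, possibly negative, for which $A=x\binom{k-1}\mu+y\binom{k-1}{\mu+1}$ and $D=x\binom k{\mu+1}+y\binom k{\mu+2}$. The inequality that is tight on segment $\mu$ is therefore
\begin{equation}
\beta\geq\beta^*\triangleq x\beta_\mu+y\beta_{\mu+1}.
\tag{F$_\mu$}
\end{equation}

\section{The Rate Region of $(n,k,d)$ Regenerating Codes}
\label{sec:main}

\begin{theorem}
\label{thm:six}
If $k\leq 6$, then $\mathcal R=\mathcal C$ for all $n>d\geq k$.
\end{theorem}

\begin{theorem}
\label{thm:ends}
For all $(n,k,d)$ and every $\mu\in\{1,2,k-2\}$ with $1\leq\mu\leq k-2$, inequality (F$_\mu$) holds on $\mathcal R$. Hence segments $1$, $2$, $k-2$ and $k-1$ lie on the optimal tradeoff.
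\end{theorem}

For example, the region for $(n,5,6)$, $n\geq7$, is given by
\[
20\bar\beta\geq1,\quad 15\bar\alpha+50\bar\beta\geq7,\quad 145\bar\alpha+180\bar\beta\geq46,\quad
181\bar\alpha+129\bar\beta\geq49,\quad 4\bar\alpha+2\bar\beta\geq1,\quad 5\bar\alpha\geq1 .
\]

\begin{corollary}
\label{cor:cutset}
Let $k\geq3$, and let $(\bar\alpha,\bar\beta)$ meet (\ref{eq:cutset}) with equality, where $q\bar\beta\leq\bar\alpha\leq d\bar\beta$. Then $(\bar\alpha,\bar\beta)\in\mathcal R$ if and only if
\[
\bar\alpha=d\bar\beta\qquad\text{or}\qquad \bar\alpha\leq\Big(q+\frac1{1+q+\cdots+q^{k-2}}\Big)\bar\beta .
\]
\end{corollary}

The last result applies to the whole curve. Let $w_{j,u}$ be the coefficient of $\zeta^u$ in the power series $(q-s\zeta)^{-j}$.

\begin{theorem}
\label{thm:general}
For all $(n,k,d)$ and $1\leq m\leq k-1$, the following holds on $\mathcal R$:
\begin{equation}
\sum_{j=0}^{m-1}\sum_{u=0}^{k-m-1}w_{j,u}\big[(k-j-u)A-(m-j)D\big]\leq\beta\sum_{u=0}^{k-m-1}w_{m-1,u}\binom{k-m+1-u}{2}.
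\label{eq:general}
\end{equation}
\end{theorem}

When $d=k$, (\ref{eq:general}) reads $\binom{m+1}2B\leq(k+1)\binom m2\alpha+\binom{k+1}2\beta$, which is the tight bound of \cite{TianKD}. When $d>k$ it is not tight in general, but it can be close. For $(n,k,d)=(14,10,13)$ and $(\alpha,\beta)=(1326,300)$, the cut-set bound is $B\leq13134$. The case $m=4$ of (\ref{eq:general}) gives $B<13017$, and the cascade code of mode $4$ has $B=13008$.

\subsection{The Achievability Proof}

The codes (\ref{eq:cascade}) and space-sharing give $\mathcal C\subseteq\mathcal R$. No new construction is needed.

\subsection{The Converse Proof}

We first check that (F$_\mu$) has the form $c_1\alpha+c_2\beta\geq c_3B$ with positive coefficients. Put $\rho_\mu=\beta_\mu/\binom k{\mu+1}$. Then
\[
c_1=k\big(\mu\rho_{\mu+1}-(\mu+1)\rho_\mu\big),\qquad c_2=1+qk(\rho_{\mu+1}-\rho_\mu),\qquad c_3=(\mu+1)\rho_{\mu+1}-(\mu+2)\rho_\mu .
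\]
A termwise comparison in (\ref{eq:cascade}) gives $\beta_{\mu+1}\geq\frac{k-\mu}{\mu}\beta_\mu$. Hence $\rho_{\mu+1}>\frac{\mu+2}{\mu}\rho_\mu$, and all three coefficients are positive.

It follows that a point which satisfies (\ref{eq:cutset}) and (F$_1$), \ldots, (F$_{k-2}$) lies on or above the cascade line, and so belongs to $\mathcal C$. Theorem~\ref{thm:six} thus reduces to Theorem~\ref{thm:ends} and one more case, namely (F$_3$) for $k=6$.

We use the symmetry reduction of \cite{Tian433}, applied to distributions and not only to entropies.

\begin{definition}
A code with $n=d+1$ is \emph{symmetric} if, for every permutation $\pi$ of $I_n$, the families $(M,(W_i),(S_{i,f}))$ and $(M,(W_{\pi(i)}),(S_{\pi(i),\pi(f)}))$ have the same joint distribution, up to a relabeling of the alphabet of each variable.
\end{definition}

\begin{prop}
\label{prop:sym}
Let $c_1,c_2\geq0$. If $c_1H(W_1)+c_2H(S_{2,1})\geq c_3B$ for all symmetric $(d+1,k,d)$ codes, then $c_1\alpha+c_2\beta\geq c_3B$ holds on $\mathcal R$ for every $n>d$.
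\end{prop}

The proof is in the appendix. From now on $n=d+1$, the code is symmetric, $\alpha=H(W_i)$ and $\beta=H(S_{i,f})$.

For $1\leq j\leq k$, let $r_j=H(R_1|W_{I_j})$, so that $r_k=0$. For $0\leq j\leq k-1$, let
\begin{equation}
a_j=I(W_{j+1};W_{I_j}),\qquad \hat a_j=\alpha-(d-j)\beta+r_{j+1},\qquad \sigma_j=a_j-\hat a_j .
\label{eq:profile}
\end{equation}
Note that $\hat a_{k-1}=A$. Since $R_{j+1}$ determines $W_{j+1}$, we have
\[
\alpha-a_j+r_{j+1}=H(R_{j+1}|W_{I_j})\leq(d-j)\beta,
\]
which says that $\sigma_j\geq0$. For $0\leq l\leq k$, define the partial sums
\[
D_l=\sum_{j<l}a_j=l\alpha-H(W_{I_l}),\qquad \hat D_l=\sum_{j<l}\hat a_j,\qquad T_l=\sum_{j<l}\sigma_j=D_l-\hat D_l .
\]
In particular $D_k=D$. For an integer $t\geq0$, also define
\begin{equation}
G_l(t)=\sum_{j<l}\big[j(\hat a_j-\hat a_{j-1})-ta_j\big]=l\hat a_{l-1}-\hat D_l-tD_l ,
\label{eq:G}
\end{equation}
where the value of $\hat a_{-1}$ is irrelevant.

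The central quantities measure how much a single observation of a node can reveal about several of its outgoing messages at once. For $0\leq l\leq k$, let
\begin{equation}
v_l(Z;t)=\sum_{f=1}^{l}I(S_{l+1,f};Z)-t\,I(W_{l+1};Z),\qquad
\phi_l(t)=\max_Z v_l(Z;t),\qquad P_l(t)=\sum_{j<l}\phi_j(t).
\label{eq:phi}
\end{equation}
The maximum is over finite random variables $Z$ jointly distributed with the code. It depends only on the channel from $W_{l+1}$ to $Z$, and it is attained, by Carath\'eodory's theorem and compactness. Such optimizations are familiar from the study of hypercontractivity \cite{AhlswedeGacs}. Clearly
\begin{equation}
\phi_l(t)\geq0,\qquad \phi_l(t)=0\ \text{ for } l\leq t,\qquad P_l(0)\leq\binom l2\beta .
\label{eq:trivial}
\end{equation}

The following inequalities are proved in Section~\ref{sec:aux}.

\begin{prop}
\label{prop:ineq}
For every integer $t\geq1$,
\begin{align}
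q\phi_l(t)+P_l(t)+lA-t(D-D_{k-l})&\leq P_l(t-1), &&1\leq l\leq k,\label{eq:a}\\
G_{l+1}(t)-G_l(t)&\leq\phi_l(t), &&0\leq l\leq k-1,\label{eq:b}\\
(n-l)\phi_l(t)+2P_l(t)+\hat D_l&\leq P_l(t-1)+P_k(t)-G_k(t), &&1\leq l\leq k-1.\label{eq:c}
\end{align}
If $k=6$, then also
\begin{equation}
q\phi_3(2)+3A-2D+3a_3\leq\frac{\beta-2A+D-a_3}{q}+\sigma_5 .
\label{eq:d}
\end{equation}
\end{prop}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
Take (\ref{eq:a}) with $(l,t)=(k-j-u,\,m-j)$ and drop the term $tD_{k-l}\geq0$. Multiply by $w_{j,u}\geq0$, and sum over $0\leq j\leq m-1$ and $0\leq u\leq k-m-1$.

Fix $1\leq j\leq m-1$. By (\ref{eq:trivial}), the only terms $\phi_i(m-j)$ in the sum that can be nonzero have $i=k-j-u$ with $0\leq u\leq k-m-1$. Such a term has coefficient $qw_{j,u}+\sum_{u'<u}w_{j,u'}$ on the left and $\sum_{u'\leq u}w_{j-1,u'}$ on the right. These coefficients are equal, because
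\[
\Big(q+\frac\zeta{1-\zeta}\Big)(q-s\zeta)^{-j}=\frac{(q-s\zeta)^{-(j-1)}}{1-\zeta}.
\]
The terms $\phi_i(m)$ occur only on the left and may be dropped. The terms $P_l(0)$ are bounded by (\ref{eq:trivial}). This gives (\ref{eq:general}) for symmetric codes. The coefficients of $\alpha$ and $\beta$ have the signs required by Proposition~\ref{prop:sym}, since $k(m-j)\geq k-j-u$.
\end{IEEEproof}

For the segments on the MBR side we need a comparison argument. Fix $1\leq\mu\leq k-2$, and let $x,y$ be given by (\ref{eq:xy}). For $0\leq l\leq k$, define the reference values
\[
D^*_l=x\binom l{\mu+1}+y\binom l{\mu+2},\qquad P^*_l=y\binom l{\mu+2},\qquad
Q^*_l=(n-l)y\binom l{\mu+1}+2P^*_l+D^*_l .
\]
They are modeled on a mixture of cascade codes of modes $\mu$ and $\mu+1$, but only the formulas are used. The deviations of the given code from them are measured by
\[
\Delta_l=P_l(\mu)-P^*_l,\qquad e_l=P_l(\mu-1)-Q^*_l,\qquad E=\max_{0\leq l\leq k}\Delta_l,\qquad \delta=\frac{E+\mu T_k}{\mu+1}.
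\]

\begin{lemma}[Maximum principle]
\label{lem:max}
\begin{enumerate}
\item We have $0\leq T_k\leq\delta\leq E$, and $D^*_l-D_l\leq\delta$ for $0\leq l\leq k$.
\item Either $e_{\mu+1}\geq(n-\mu-2)\delta$, or $e_l\geq\delta$ for some $l$ with $\mu+2\leq l\leq k-1$. In particular, $e_l\geq\delta$ for some $l$ with $\mu+1\leq l\leq k-1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Summing (\ref{eq:b}) gives $G_l(\mu)\leq P_l(\mu)$. By (\ref{eq:G}) and (\ref{eq:xy}),
\begin{equation}
G_k(\mu)=kA-(\mu+1)D+T_k=P^*_k+T_k .
\label{eq:Gk}
\end{equation}
Hence $E\geq\Delta_k\geq T_k\geq0$, and so $T_k\leq\delta\leq E$.

For $1\leq l\leq k$ we have
\begin{align*}
l(\hat D_l-\hat D_{l-1})-(\mu+1)\hat D_l&=G_l(\mu)+\mu T_l\leq P^*_l+(\mu+1)\delta,\\
l(D^*_l-D^*_{l-1})-(\mu+1)D^*_l&=P^*_l .
\end{align*}
Put $\delta_l=D^*_l-\hat D_l$ and subtract the second line from the first. This yields
\[
l\,\delta_{l-1}\leq(l-\mu-1)\delta_l+(\mu+1)\delta .
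\]
Since $\delta_k=T_k\leq\delta$, downward induction gives $\delta_l\leq\delta$ for $\mu\leq l\leq k$. For these $l$ we get $D^*_l-D_l\leq\delta_l\leq\delta$. For $l<\mu$ we have $D^*_l=0\leq D_l$. This proves part 1.

Next, write (\ref{eq:c}) with $t=\mu$ in terms of the deviations, using (\ref{eq:Gk}). For $\mu+1\leq l\leq k-1$,
\[
(n-l)(\Delta_{l+1}-\Delta_l)+2\Delta_l\leq\Delta_k-T_k+\delta_l+e_l\leq E-T_k+\delta+e_l .
\]
From $T_k\leq E$ and $\mu\geq1$ we get $2\delta\leq E+T_k$. Therefore
\begin{equation}
(n-l)\Delta_{l+1}\leq(n-l-2)\Delta_l+2E+(e_l-\delta),
\label{eq:rec}
\end{equation}
where $n-l-2\geq0$.

Suppose that part 2 fails. By (\ref{eq:trivial}), $\Delta_l=0$ for $l\leq\mu+1$. At $l=\mu+1$ we have $e_l-\delta<(n-l-2)\delta\leq(n-l-2)E$, so (\ref{eq:rec}) gives $\Delta_{\mu+2}<E$. For larger $l$, the bounds $e_l<\delta$ and $\Delta_l\leq E$ give $\Delta_{l+1}<E$. The maximum $E$ is thus attained at some $l\leq\mu+1$, so $E=0$. Then $\Delta_k<0$, which contradicts $\Delta_k\geq T_k$. The last assertion of the lemma follows from $n-\mu-2\geq1$.
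\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ends}]
\emph{Case $\mu=k-2$.} Take $m=k-1$ in (\ref{eq:general}) and multiply by $q^{k-2}$. Since $A=(k-1)x+y$ and $D=kx+y$,
\[
\beta\geq\sum_{t=1}^{k-1}q^{t-1}\big[(t+1)A-tD\big]=\sum_{t=1}^{k-1}q^{t-1}\big[(k-1-t)x+y\big].
\]
By (\ref{eq:cascade}), the identities $s\beta_{k-1}=q^{k-1}-1$ and $s\beta_{k-2}=\beta_{k-1}-(k-1)$ hold as polynomials in $s$. Hence $\beta_{k-1}=\sum_{t=1}^{k-1}q^{t-1}$ and $\beta_{k-2}=\sum_{t=1}^{k-1}(k-1-t)q^{t-1}$. The right side above is therefore $\beta^*$.

\emph{Case $\mu=1$.} Here $\beta^*=x+(d-1)y$, and
\[
Q^*_l=x\binom l2+y\Big[(n-l)\binom l2+3\binom l3\Big]=\binom l2\beta^* .
\]
If $\beta<\beta^*$, then (\ref{eq:trivial}) gives $e_l<0\leq\delta$ for all $l\geq2$. This contradicts Lemma~\ref{lem:max}.

\emph{Case $\mu=2$.} Here
\[
\beta^*=(d-1)x+\Big[q(d-2)+\binom{k-2}2\Big]y,\qquad Q^*_l=\big(x+(d-2)y\big)\binom l3-y\binom l4 .
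\]
The inclusion--exclusion formula $\binom{k-l}p=\sum_{i=0}^p(-1)^i\binom li\binom{k-i}{p-i}$, with $p=3,4$, gives
\[
lA-D+D^*_{k-l}=x\Big[(k-2)\binom l2-\binom l3\Big]+y\Big[\binom{k-2}2\binom l2-(k-3)\binom l3+\binom l4\Big].
\]
Collecting the coefficients of $\binom l2$, $\binom l3$ and $\binom l4$, we find
\[
q(Q^*_{l+1}-Q^*_l)+Q^*_l+lA-D+D^*_{k-l}=\binom l2\beta^* .
\]
Subtract this from (\ref{eq:a}) with $t=1$, and use part 1 of Lemma~\ref{lem:max}. For $2\leq l\leq k-1$,
\[
q\,e_{l+1}\leq(q-1)e_l+\delta+\binom l2(\beta-\beta^*).
\]
We have $e_2=0$. If $\beta<\beta^*$, induction gives $e_l<\delta$ for all $l\geq3$. This again contradicts Lemma~\ref{lem:max}.
\end{IEEEproof}

\begin{IEEEproof}[Converse Proof of Theorem~\ref{thm:six}]
It remains to prove (F$_3$) for $k=6$. For $q=1$ this is the result of \cite{TianKD}, and also the case $m=4$ of Theorem~\ref{thm:general}. So let $q\geq2$ and $\mu=3$, and suppose that $\beta<\beta^*$. We have
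\[
A=10x+5y,\qquad D=15x+6y,\qquad \beta^*=(s^2+5s+10)x+(s^3+5s^2+10s+10)y .
\]

We first bound $z=x-a_3$. Inequality (\ref{eq:b}) with $t=3$ and $l=4,5$ reads
\[
4\hat a_3\geq\hat a_4-3\sigma_4-\phi_4(3),\qquad 5\hat a_4\geq2A-3\sigma_5-\phi_5(3).
\]
Now $5\phi_4(3)+\phi_5(3)=4P_5(3)+P_6(3)\leq10y+5E$, and $a_3\geq\hat a_3$. Thus
\begin{equation}
20z\leq5E+15\sigma_4+3\sigma_5\leq20\delta-12\sigma_5,\qquad\text{so}\qquad z\leq\delta\quad\text{and}\quad 3z+\sigma_5\leq3\delta .
\label{eq:z}
\end{equation}

Define four deviations by
\begin{align*}
\phi_2(1)&=(s+4)x+(s^2+4s+6)y+\varepsilon_1, &
\phi_3(1)&=(3s+11)x+(3s^2+11s+15)y+\varepsilon_2,\\
\phi_3(2)&=x+(s+3)y+\varepsilon_3, &
\phi_4(2)&=4x+(4s+10)y+\varepsilon_4 .
\end{align*}
Since $Q^*_4=x+(s+3)y$ and $Q^*_5=5x+(5s+13)y$, we have $e_4=\varepsilon_3$ and $e_5=\varepsilon_3+\varepsilon_4$.

Apply (\ref{eq:a}) with $(l,t)=(2,1),(3,1),(4,2)$, using $D_4\geq a_3$ and $D_2,D_3\geq0$:
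\begin{align*}
q\phi_2(1)+2A-D+a_3&\leq\beta,\\
q\phi_3(1)+\phi_2(1)+3A-D&\leq3\beta,\\
q\phi_4(2)+\phi_3(2)+4A-2D&\leq\phi_2(1)+\phi_3(1).
\end{align*}
Substitute the expressions above into these three inequalities and into (\ref{eq:d}), with $q=s+1$, $a_3=x-z$ and $\beta<\beta^*$. All terms in $x$ and $y$ cancel, and we are left with
\[
q\varepsilon_1<z,\qquad q\varepsilon_2+\varepsilon_1<0,\qquad q\varepsilon_4+\varepsilon_3\leq\varepsilon_1+\varepsilon_2,\qquad q\varepsilon_3<\frac zq+3z+\sigma_5 .
\]
By (\ref{eq:z}), it follows that $\varepsilon_1+\varepsilon_2<s\delta/q^2$, and that
\[
e_4<\frac{3q+1}{q^2}\,\delta\leq(q+1)\delta,\qquad
e_5=\frac{se_4+(q\varepsilon_4+\varepsilon_3)}{q}<\frac{(q-1)(3q+2)}{q^3}\,\delta\leq\delta .
\]
The last step uses $q^3-(q-1)(3q+2)=(q-2)(q^2-q-1)\geq0$. Since $n-\mu-2=q+1$, these two bounds contradict part 2 of Lemma~\ref{lem:max}.
\end{IEEEproof}

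\begin{IEEEproof}[Proof of Corollary~\ref{cor:cutset}]
The point with $\bar\alpha=d\bar\beta$ is mode $1$. If $\bar\alpha\leq(q+1)\bar\beta$, equality in (\ref{eq:cutset}) means $D=A$. Then (F$_{k-2}$) becomes $\beta\geq\beta_{k-1}A$, which is the stated condition. The points that satisfy it form segment $k-1$, and so are achievable.

In the remaining case, $(d-p)\bar\beta\leq\bar\alpha<(d-p+1)\bar\beta$ for some $p$ with $1\leq p\leq k-2$. A gap in this range is known \cite{Sasidharan}; here is a short proof. For a symmetric code, (\ref{eq:profile}) gives
\[
\eta\triangleq p\alpha+\sum_{j=p}^{k-1}(d-j)\beta-B=\sum_{j<p}a_j+\sum_{j=p}^{k-1}(\sigma_j+r_{j+1}),
\]
and every term on the right is nonnegative. By (\ref{eq:a}) with $(l,t)=(2,1)$,
\[
q\phi_2(1)\leq\beta-2A+a_{k-2}+a_{k-1}\leq\eta .
\]
On the other hand, we may take $Z=W_{I_{p+1}}$ as an observation of node $p+2$. By symmetry,
\[
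\phi_2(1)\geq2(\beta-r_{p+1})-a_{p+1}\geq(d-p+1)\beta-\alpha-2\eta .
\]
Hence $3\eta\geq(d-p+1)\beta-\alpha$. By Proposition~\ref{prop:sym}, this holds on $\mathcal R$. It fails at the given point, where $\eta=0$.
\end{IEEEproof}

\section{The Auxiliary Channel Approach}
\label{sec:aux}

This section proves Proposition~\ref{prop:ineq}.

\subsection{Attaching Channels to Nodes}

By symmetry, the maximum in (\ref{eq:phi}) does not change if node $l+1$ is replaced by any node $i>l$. To \emph{attach an $(l,t)$-channel} to node $i$ means to draw a new variable $U_i$ from $W_i$ through a maximizing channel, using fresh randomness. Thus
\begin{equation}
\sum_{f=1}^lI(S_{i,f};U_i)-t\,I(W_i;U_i)=\phi_l(t).
\label{eq:attach}
\end{equation}
Suppose that channels are attached to the nodes of a set $L$, and that $X$ and $Y$ were defined beforehand. Then
\begin{equation}
I(X;U_L|Y)\leq H(U_L)-H(U_L|X,Y,M)\leq\sum_{i\in L}I(W_i;U_i).
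\label{eq:cost}
\end{equation}

\begin{lemma}
\label{lem:chain}
Let $1\leq l\leq k$ and $t\geq1$, and let $Y$ be any finite random variable jointly distributed with the code. There are random variables $Z_1,\ldots,Z_l$, each of which determines $Y$, such that
\begin{equation}
\sum_{f=1}^l\big[\alpha-H(W_f|S_{I_l,f},Y)\big]-t\big[l\alpha-H(W_{I_l}|Y)\big]+P_l(t)\leq\sum_{i=1}^lv_{i-1}(Z_i;t-1)\leq P_l(t-1).
\label{eq:chain}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Attach an $(i-1,t)$-channel to each node $i\in I_l$, and put $Z_i=(Y,U_{I_l},W_{I_{i-1}})$. The chain rule and (\ref{eq:cost}) give
\begin{equation}
\sum_{i=1}^lI(W_i;Z_i)=l\alpha-H(W_{I_l}|Y,U_{I_l})\leq l\alpha-H(W_{I_l}|Y)+\sum_{i=1}^lI(W_i;U_i).
\label{eq:size}
\end{equation}
Fix $f\in I_l$. For $i>f$, the variable $Z_i$ determines $Z_f$, $W_f$ and $S_{f+1,f},\ldots,S_{i-1,f}$. Expanding one joint entropy in two orders therefore gives
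\begin{align*}
H(W_f|Z_f)+\sum_{i=f+1}^lH(S_{i,f}|Z_i)&\leq H(W_f,S_{f+1,f},\ldots,S_{l,f}|Z_f)\\
&\leq\sum_{i=f+1}^lH(S_{i,f}|U_i)+H(W_f|S_{I_l,f},Y).
\end{align*}
Equivalently,
\[
\alpha-H(W_f|S_{I_l,f},Y)+\sum_{i=f+1}^lI(S_{i,f};U_i)\leq I(W_f;Z_f)+\sum_{i=f+1}^lI(S_{i,f};Z_i).
\]
Sum this over $f$ and add $t$ times (\ref{eq:size}). By (\ref{eq:attach}), the terms containing the $U_i$ add up to $P_l(t)$ on the left. The terms containing the $Z_i$ add up to $\sum_iv_{i-1}(Z_i;t-1)$ on the right. The second inequality in (\ref{eq:chain}) holds by the definition of $\phi$.
\end{IEEEproof}

\subsection{Channels Outside a Reconstruction Set}

\begin{IEEEproof}[Proof of (\ref{eq:a})]
Let $J=\{k+1,\ldots,n\}$, a set of $q$ nodes. Attach an $(l,t)$-channel to each of them, and let $Y=(W_{l+1},\ldots,W_k,U_J)$. For $f\leq l$, the pair $(S_{I_l,f},Y)$ determines all of $R_f$ except $S_{J,f}$. Therefore
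\[
\alpha-H(W_f|S_{I_l,f},Y)\geq\alpha-\sum_{j\in J}H(S_{j,f}|U_j)=A+\sum_{j\in J}I(S_{j,f};U_j).
\]
Moreover, $H(W_{I_l}|W_{l+1},\ldots,W_k)=l\alpha-D+D_{k-l}$. By (\ref{eq:cost}),
\[
l\alpha-H(W_{I_l}|Y)\leq D-D_{k-l}+\sum_{j\in J}I(W_j;U_j).
\]
By (\ref{eq:attach}), the left side of (\ref{eq:chain}) is then at least the left side of (\ref{eq:a}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of (\ref{eq:d})]
Repeat the preceding proof with $k=6$, $l=3$ and $t=2$, but keep the middle term of (\ref{eq:chain}). This gives
\[
q\phi_3(2)+3A-2D\leq\sum_{i=1}^3v_{i-1}(Z_i;1),
\]
where each $Z_i$ determines $V=(W_4,W_5,W_6)$. By subadditivity,
\[
v_{i-1}(Z_i;1)\leq(i-1)\beta-\alpha+H(W_i|S_{i,I_{i-1}},Z_i)\leq(i-1)\beta-a_3-H(S_{i,I_{i-1}}|V).
\]
Put $b_1=H(S_{2,1}|V)$ and $b_2=H(S_{3,1},S_{3,2}|V)$. Then $\sum_iv_{i-1}(Z_i;1)\leq3\beta-3a_3-b_1-b_2$.

Given nodes $2,\ldots,6$, node $1$ is determined by $S_{J,1}$. Given nodes $3,\ldots,6$, nodes $1$ and $2$ are determined, in this order, by $S_{2,1}$, $S_{J,1}$ and $S_{J,2}$. By symmetry,
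\[
qb_1\geq\alpha-a_5=q\beta-\sigma_5,\qquad b_1+qb_2\geq2\alpha-a_4-a_5\geq2\alpha-D+a_3 .
\]
It follows that
\[
b_1+b_2=\frac{sb_1+(b_1+qb_2)}{q}\geq\frac{s\beta+2\alpha-D+a_3}{q}-\sigma_5=3\beta-\frac{\beta-2A+D-a_3}{q}-\sigma_5,
\]
which proves (\ref{eq:d}).
\end{IEEEproof}

\subsection{Channels on All Remaining Nodes}

\begin{IEEEproof}[Proof of (\ref{eq:b}) and (\ref{eq:c})]
For any $Y$ and $0\leq j\leq k$, put
\[
\Lambda_j(Y)=\sum_{f=1}^jI(R_f;Y|W_{I_j})-t\,I(M;Y|W_{I_j}).
\]
Note that $\Lambda_k(Y)=0$. Let $j\leq k-1$ and $Z=(Y,W_{I_j})$. For $f\leq j$, the message $S_{j+1,f}$ is a function of $R_f$ and also of $W_{j+1}$. Hence
\[
H(S_{j+1,f}|Z)\leq I(R_f;W_{j+1}|Z)=r_j-r_{j+1}-I(R_f;Y|W_{I_j})+I(R_f;Y|W_{I_{j+1}}),
\]
where $r_j-r_{j+1}=\beta-(\hat a_j-\hat a_{j-1})$ by (\ref{eq:profile}). We also have
\[
I(W_{j+1};Z)=a_j+I(M;Y|W_{I_j})-I(M;Y|W_{I_{j+1}}).
\]
Insert these two relations into $\phi_j(t)\geq v_j(Z;t)$. The term $f=j+1$ of $\Lambda_{j+1}(Y)$ is nonnegative, so we obtain
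\begin{equation}
\phi_j(t)\geq G_{j+1}(t)-G_j(t)+\Lambda_j(Y)-\Lambda_{j+1}(Y).
\label{eq:step}
\end{equation}
With $Y$ constant, this is (\ref{eq:b}). For general $Y$, summing (\ref{eq:step}) over $l\leq j\leq k-1$ gives
\begin{equation}
\Lambda_l(Y)\leq P_k(t)-P_l(t)-G_k(t)+G_l(t).
\label{eq:leak}
\end{equation}

Now attach an $(l,t)$-channel to every node of $L=\{l+1,\ldots,n\}$, and let $Y=U_L$. For $f\leq l$, the repair condition gives
\begin{align*}
H(W_f|S_{I_l,f},Y)=I(W_f;S_{L,f}|S_{I_l,f},Y)&\leq\sum_{i\in L}H(S_{i,f}|U_i)-H(R_f|W_{I_l},Y)\\
&=\alpha-\hat a_{l-1}-\sum_{i\in L}I(S_{i,f};U_i)+I(R_f;Y|W_{I_l}).
\end{align*}
By (\ref{eq:cost}),
\[
l\alpha-H(W_{I_l}|Y)=D_l+I(M;Y)-I(M;Y|W_{I_l})\leq D_l+\sum_{i\in L}I(W_i;U_i)-I(M;Y|W_{I_l}).
\]
Lemma~\ref{lem:chain} and (\ref{eq:attach}) now yield
\[
(n-l)\phi_l(t)+l\hat a_{l-1}-tD_l-\Lambda_l(Y)+P_l(t)\leq P_l(t-1).
\]
By (\ref{eq:G}), $l\hat a_{l-1}-tD_l=G_l(t)+\hat D_l$. Substituting this and (\ref{eq:leak}) gives (\ref{eq:c}).
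\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}

The exact-repair rate region has been determined for $k\leq6$ and any number of helpers. In this range it does not depend on $n$, and nonlinear codes give no advantage. For every $k$, two segments at each end of the tradeoff are now known, and so is the set of points at which exact repair costs no more than functional repair.

The conjecture of \cite{Cascade} is not proved here for segments $3,\ldots,k-3$ when $k\geq7$ and $d>k$. A proof of (F$_\mu$) along the present lines passes through the levels $t=\mu,\ldots,1$ of (\ref{eq:phi}). Inequality (\ref{eq:c}) is strong enough at level $t=\mu$, and (\ref{eq:a}) is strong enough at level $t=1$ and for $\mu=k-2$. At the levels in between, (\ref{eq:a}) needs a correction term, of which (\ref{eq:d}) is the first instance. Lemma~\ref{lem:max} holds for every $\mu$, so finding these corrections in general is a natural next step.

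\appendix

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sym}]
Given an $(N,K_d,K)$ code, keep only the nodes $1,\ldots,d+1$, and let each be repaired from the other $d$. Take independent uniform messages $M_\tau$, one for each permutation $\tau$ of $I_{d+1}$. Define a new code by
\[
W'_i=\big(W_{\tau(i)}(M_\tau)\big)_\tau,\qquad S'_{i,f}=\big(S_{\tau(i),\tau(f)}(M_\tau)\big)_\tau .
\]
Reconstruction and repair work separately in each component. Replacing the message $(M_\tau)_\tau$ by $(M_{\tau\pi^{-1}})_\tau$ preserves its distribution. It turns $W'_i$ into $W'_{\pi(i)}$ and $S'_{i,f}$ into $S'_{\pi(i),\pi(f)}$, up to the order of their components. The new code is therefore symmetric.

Its message has entropy $(d+1)!\log N$, while $H(W'_1)\leq(d+1)!\log K_d$ and $H(S'_{2,1})\leq(d+1)!\log K$. Since $c_1,c_2\geq0$, the hypothesis gives $c_1\log K_d+c_2\log K\geq c_3\log N$. Dividing by $\log N$ and letting $\epsilon\to0$ in the definition of $\mathcal R$ completes the proof.
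\end{IEEEproof}

\end{document}
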